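\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[Isomorphic algebras of holomorphic functions]
{Non-isomorphic Banach spaces with isomorphic algebras of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a negative solution of the Banach--Stone problem for holomorphic functions of bounded type: the Fr\'echet algebras $H_b(\ell_2)$ and $H_b(\ell_2\oplus\ell_1)$ are isomorphic. We also construct two non-isomorphic separable reflexive spaces with isomorphic algebras of all entire functions, by an isomorphism which respects weak uniform continuity on bounded sets. It follows that the description of the spectrum of $H_{w^*u}(U)$ and the Banach--Stone theorem for this algebra both fail without the approximation property. For bounded $U$ we prove that the latter theorem holds in all dual Banach spaces.
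\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Carando, Garc\'{\i}a and Maestre asked in \cite{CGM} whether a complex Banach space, or at least its dual, can be recovered from a Fr\'echet algebra of holomorphic functions of bounded type on an absolutely convex open subset. In general one has to settle for the dual, because Arens regular spaces with isomorphic duals have isomorphic algebras of entire functions of bounded type (see \cite{CCG,LZ}). Positive answers were obtained in \cite{CGM,V,CM,CDM} under extra assumptions, typically the approximation property or the density of the polynomials of finite type. These assumptions serve to identify the spectrum with a set of points of a dual space. That set was investigated by Garc\'{\i}a, Kalenda and Maestre \cite{GKM}, whose questions on weak* derived sets were taken up in \cite{O,Si}. Here we return to the original problem and examine what happens without such assumptions.

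Our notation follows \cite{GKM}, and the standard facts on holomorphic functions which we use are in \cite{D}. All Banach spaces are complex. The open and closed unit balls of $X$ are $B_X$ and $D_X$. We write $\Pol(X)$ for the algebra of continuous polynomials and $\Pol(^2X)$ for the Banach space of continuous quadratic forms. If $P$ is a $2$-homogeneous polynomial, $\check P$ is the associated symmetric bilinear map.

Let $U\subset X$ be open. The algebra $H(U)$ of all holomorphic functions carries the compact-open topology. A bounded set at positive distance from $X\setminus U$ is called \emph{$U$-bounded}. The holomorphic functions bounded on all such sets form the Fr\'echet algebra $H_b(U)$, with the seminorms $\|f\|_A=\sup_A|f|$ for $U$-bounded $A$. Those which are weakly uniformly continuous on $U$-bounded sets form the closed subalgebra $H_{wu}(U)$. For $U$ in a dual space, $H_{w^*u}(U)$ is defined in the same way with the weak* topology, and $\tilde U$ is the union of the weak* closures of the $U$-bounded sets. A \emph{character} is a nonzero continuous multiplicative linear functional. Isomorphisms of algebras are always topological algebra isomorphisms.

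The following results of \cite{CGM} are recalled in \cite[Section 1]{GKM}. For forerunners of (ii) see \cite{I,AR}.

\begin{prop}\label{known}
Let $U\subset X^*$ and $V\subset Y^*$ be absolutely convex open sets.
\begin{itemize}
\item[(i)] Each $f\in H_{w^*u}(U)$ has a unique holomorphic extension $\tilde f$ to the open set $\tilde U$. It is weak* continuous on the weak* closure of every $U$-bounded set.
\item[(ii)] If $X$ has the approximation property, each character of $H_{w^*u}(U)$ is the evaluation at a point of $\tilde U$.
\item[(iii)] If $X$ has the approximation property and $H_{w^*u}(U)$ is isomorphic to $H_{w^*u}(V)$, then $X$ is isomorphic to $Y$.
\end{itemize}
\end{prop}

We answer three questions, the first of which is the question of \cite{CGM} for entire functions.
\begin{enumerate}
\item If $H_b(X)$ and $H_b(Y)$ are isomorphic, are $X^*$ and $Y^*$ isomorphic?
\item Is (ii) true without the approximation property?
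\item Is (iii) true without the approximation property?
\end{enumerate}

Section~\ref{s-method} contains a method of producing isomorphisms which turn quadratic forms into linear functionals.

In Section~\ref{s-hilbert} we answer (1) in the negative. The algebra $H_b(\ell_2)$ is isomorphic both to $H_b(\ell_2\oplus\ell_1)$ and to $H_b(N(\ell_2))$, where $N(\ell_2)$ is the space of nuclear operators.

In Section~\ref{s-character} we answer (2) in the negative, in a separable reflexive space and for every nonempty open set $U$.

In Section~\ref{s-entire} the two constructions are combined. We obtain a separable reflexive space $X$, not isomorphic to $Y=X\oplus\ell_2$, and an isomorphism of $H(X)$ onto $H(Y)$ which maps $H_b(X)$ onto $H_b(Y)$ and $H_{wu}(X)$ onto $H_{wu}(Y)$. So the answer to (3) is negative too.

In Section~\ref{s-bounded} we show that bounded sets behave in the opposite way. If $U$ is bounded, (iii) holds for all $X$ and $Y$, and its analogue for $H_b(U)$ holds whenever $U$ lies in a reflexive space. Some problems are listed at the end.

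\section{A method of constructing isomorphisms}\label{s-method}

For $f\in\Pol(X)$ and $x\in X$ let $f_{x,2}$ be the $2$-homogeneous part of $h\mapsto f(x+h)$. Thus $f_{x,2}(h)=\frac12\partial_h^2f(x)$, where $\partial_h$ is the directional derivative. Given $\psi\in\Pol(^2X)^*$, put
$$\Delta_\psi f(x)=\psi(f_{x,2}).$$
This operator maps $\Pol(X)$ into itself, lowers the degree and commutes with translations and directional derivatives. In particular, the series defining $e^{\Delta_\psi}f$ is a finite sum.

We call $\psi$ \emph{singular} if $\psi(\ell^2)=0$ for all $\ell\in X^*$. Equivalently, $\psi$ annihilates all products of two functionals. Since
$$(fg)_{x,2}=f(x)g_{x,2}+g(x)f_{x,2}+df(x)\,dg(x),$$
for singular $\psi$ the operator $\Delta_\psi$ is a derivation. Hence $e^{\Delta_\psi}$ is an automorphism of $\Pol(X)$. This is the well-known derivation property of the L\'evy Laplacian (see \cite{AO}).

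Let $P:X\to Z$ be a continuous $2$-homogeneous polynomial and let $z\mapsto\psi_z$ be a bounded linear map of $Z$ into $\Pol(^2X)^*$. We say that they form an \emph{admissible pair} if, for each $z\in Z$,
\begin{itemize}
\item[(a)] $\psi_z$ is singular;
\item[(b)] $\psi_z(z^*\circ P)=z^*(z)$ for all $z^*\in Z^*$;
\item[(c)] $\psi_z$ annihilates the form $h\mapsto A(h,\check P(x,h))$ whenever $x\in X$ and $A$ is a bounded bilinear form on $X\times Z$.
\end{itemize}
We then write $\Delta_z=\Delta_{\psi_z}$ and $T_z=e^{\Delta_z}$. On polynomials of several variables these operators act in the variable from $X$.

\begin{prop}\label{method}
Let an admissible pair be given. Let $W,W'$ be Banach spaces, possibly trivial, and let $S=(S_1,S_2)$ be an isomorphism of $Z\oplus W$ onto $Z\oplus W'$. Then
\begin{equation}\label{Phi}
\Phi_Sf(x,w)=\bigl(T_{S_1(Px,w)-Px}f\bigr)\bigl(x,S_2(Px,w)\bigr)
\end{equation}
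defines a bijective algebra homomorphism of $\Pol(X\oplus W')$ onto $\Pol(X\oplus W)$. Its inverse is $\Phi_{S^{-1}}$.
\end{prop}

The point is that $T_z$ adds $z$ to the value of $P$ and fixes all linear functionals, so $P$ can be treated as an independent variable. The idea is modelled on the slice theorem for locally nilpotent derivations (see \cite{F}).

\begin{proof}
The function $(x,w',z)\mapsto T_zf(x,w')$ is a continuous polynomial, hence so is $\Phi_Sf$. By (a), $\Phi_S$ is a unital homomorphism.

For $F\in\Pol(X\oplus Z)$ set $RF(x)=F(x,Px)$. Fix $x$ and expand
$$F(x+h,Px+u)=F(x,Px)+\ell(h)+z^*(u)+Q(h)+A(h,u)+A'(u,u)+\cdots,$$
where $Q$ is quadratic, $A,A'$ are bilinear and the omitted terms have degree at least three. Substituting $u=2\check P(x,h)+Ph$ we get
$$(RF)_{x,2}(h)=Q(h)+z^*(Ph)+2A(h,\check P(x,h))+4A'(\check P(x,h),\check P(x,h)).$$
By (c), $\psi_z$ annihilates the last two terms. By (b) it follows that
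$$\Delta_zR=R(\Delta_z+\partial_z),$$
with $\partial_z$ acting in the second variable. As $\Delta_z$ and $\partial_z$ commute, exponentiation gives
\begin{equation}\label{shift}
T_z(RF)(x)=(T_zF)(x,Px+z).
\end{equation}

Now fix $f\in\Pol(X\oplus W')$ and $(x,w')\in X\oplus W'$. Put $(z,w)=S^{-1}(Px,w')$ and
$$F(y,u)=\bigl(T_{S_1(u,w)-u}f\bigr)\bigl(y,S_2(u,w)\bigr).$$
Then $\Phi_Sf(\cdot,w)=RF$ and $F(\cdot,z)=T_{Px-z}f(\cdot,w')$. By \eqref{shift},
$$\Phi_{S^{-1}}\Phi_Sf(x,w')=T_{z-Px}(RF)(x)=T_{z-Px}T_{Px-z}f(x,w')=f(x,w').$$
The same argument applies with $S$ and $S^{-1}$ interchanged.
\end{proof}

The proof uses the identity $T_{-z}T_z=I$, but it does not require the various operators $T_z$ to commute.

\section{Entire functions of bounded type on Hilbert space}\label{s-hilbert}

Our first counterexample involves only classical spaces.

\begin{thm}\label{t-hilbert}
Let $W$ be a complemented subspace of $N(\ell_2)$. Then the algebras $H_b(\ell_2)$ and $H_b(\ell_2\oplus W)$ are isomorphic. In particular,
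$$H_b(\ell_2)\cong H_b(\ell_2\oplus\ell_1)\cong H_b(N(\ell_2)).$$
\end{thm}

Thus $H_b(X)$ determines neither the reflexivity of $X$ nor the separability of $X^*$. One estimate is needed for the proof.

\begin{lemma}\label{cauchy}
Let $X$ be an infinite-dimensional Hilbert space and let $\psi\in\Pol(^2X)^*$ be singular. Then for $f\in\Pol(X)$ and $x\in X$ we have
$$|e^{\Delta_\psi}f(x)|\le2\sup\{|f(x+h)|:\|h\|^2\le2e\|\psi\|\}.$$
\end{lemma}

\begin{proof}
Denote the supremum by $M$ and assume that $\psi\ne0$. Let $\pi$ be the orthogonal projection onto a closed subspace $X_0$ of finite codimension. For $Q\in\Pol(^2X)$ the form $Q-Q\circ\pi$ is a finite sum of products of two functionals, so $\psi(Q)=\psi(Q\circ\pi)$. Hence for each polynomial $g$,
$$|\Delta_\psi g(x)|\le\|\psi\|\sup\{\tfrac12|\partial_v^2g(x)|:v\in X_0,\ \|v\|=1\}.$$
Apply this $k$ times, taking for $X_0$ the orthogonal complement of the vectors already chosen. Since $\Delta_\psi$ commutes with directional derivatives, we obtain
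$$|\Delta_\psi^kf(x)|\le\|\psi\|^k\sup|2^{-k}\partial_{v_1}^2\cdots\partial_{v_k}^2f(x)|,$$
where $(v_1,\dots,v_k)$ runs over orthonormal systems. The number inside the modulus is the coefficient of $t_1^2\cdots t_k^2$ in $f(x+\sum t_lv_l)$. The Cauchy inequality on the torus $|t_l|^2=2e\|\psi\|/k$ gives
$$|\Delta_\psi^kf(x)|\le\Bigl(\frac k{2e}\Bigr)^kM\le2^{-k}k!\,M.$$
Divide by $k!$ and sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-hilbert}]
The block diagonal operators form a complemented copy of $\ell_1(N(\ell_2))$ in $N(\ell_2)$. So there is a bounded projection $\pi$ of $N(\ell_2)$ onto a subspace $Z$ isomorphic to $\ell_1(W)$. Clearly $Z\oplus W$ is isomorphic to $Z$.

Regard $N(\ell_2)=\ell_2\hat\otimes_\pi\ell_2$ as a space of matrices, with $u\otimes v=(u_kv_l)_{k,l}$. Let $X$ be the Hilbert space of pairs $(a,b)$ of Hilbert--Schmidt matrices, and set $P(a,b)=\pi(ab)$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $u,v\in\ell_2$ put $h_j=(u\otimes e_j,0)$, $k_j=(0,e_j\otimes v)$ and
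$$\psi_{u\otimes v}(Q)=2\lim_{j,\mathcal U}\check Q(h_j,k_j),\qquad Q\in\Pol(^2X).$$
This is bounded and bilinear in $(u,v)$, so it defines a bounded linear map $z\mapsto\psi_z$ on $N(\ell_2)$. We claim that its restriction to $Z$ forms an admissible pair with $P$.

Condition (a) holds because $h_j\to0$ weakly. Since $2\check P(h_j,k_j)=\pi(u\otimes v)$, we have $\psi_z(z^*\circ P)=z^*(\pi z)$, which gives (b). Finally, for $x=(a,b)$ the vectors
$$2\check P(x,h_j)=\pi(u\otimes b^te_j),\qquad2\check P(x,k_j)=\pi(ae_j\otimes v)$$
tend to zero in norm. Therefore $A(h_j,\check P(x,k_j))+A(k_j,\check P(x,h_j))\to0$ for every bounded bilinear $A$. This gives (c).

Let $S:Z\oplus W\to Z\oplus\{0\}$ be an isomorphism. By \eqref{Phi} and Lemma~\ref{cauchy}, both $\Phi_S$ and $\Phi_{S^{-1}}$ are continuous for uniform convergence on bounded sets. Polynomials are dense in $H_b$, so by Proposition~\ref{method} these maps extend to mutually inverse isomorphisms between $H_b(X)$ and $H_b(X\oplus W)$.

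For the two special cases take for $W$ the diagonal, and then the whole of $N(\ell_2)$. The latter contains a complemented copy of $\ell_2$, so $\ell_2\oplus N(\ell_2)$ is isomorphic to $N(\ell_2)$.
\end{proof}

\section{Characters which are not evaluations}\label{s-character}

The characters $f\mapsto T_zf(x)$ of the last section come from weakly null sequences, as do the classical examples in \cite{ACG}. Such characters cannot be told from evaluations by functions which are weakly continuous on bounded sets. We now construct characters which live on a norm compact set.

\begin{thm}\label{t-measure}
Let $1<p<\infty$. There are a quotient $E$ of an $\ell_p$-sum of a sequence of finite-dimensional spaces, a form $q\in\Pol(^2E)$ and a compactly supported Borel probability measure $\mu$ on $E$ such that:
\begin{itemize}
\item[(i)] $q$ is weakly continuous on bounded sets;
\item[(ii)] the functional $\psi(Q)=\int Q\,d\mu$ on $\Pol(^2E)$ is singular, and $\psi(q)=1$;
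\item[(iii)] $\int f\,d\mu=e^{\Delta_\psi}f(0)$ for each $f\in\Pol(E)$.
\end{itemize}
\end{thm}

The space $E$ is separable and reflexive. Viewing it as the dual of $E^*$, we get the answer to the second question.

\begin{cor}\label{c-spectrum}
For every nonempty open set $U\subset E$ there is a character of $H(U)$ whose restriction to $H_{w^*u}(U)$ is a character different from all evaluations at points of $\tilde U$.
\end{cor}

\begin{proof}
Take an open ball in $U$ with centre $x$, and $t>0$ such that the ball contains $x+t\operatorname{supp}\mu$. Put $\chi(f)=\int f(x+ty)\,d\mu(y)$. This functional is continuous on both algebras. It is multiplicative on polynomials by (ii) and (iii), and hence on $H(U)$ by Taylor expansion at $x$. On $E^*$ it agrees with the evaluation at $x$, but $\chi(q)=q(x)+t^2$.
\end{proof}

The measure $\mu$ will be the distribution of a uniform limit of random vectors $\xi_n$ with $q(\xi_n)=1$. Each $\xi_n$ is the sum of a martingale whose increments are arranged in $n$ levels. Those of the first $n-1$ levels are analytic, as in the Hardy martingales of \cite{G}. Those of level $n$ are very small and escape every fixed functional as $n\to\infty$. Passing a trace from level to level with summable errors is the scheme of Enflo \cite{E} and Davie \cite{Da}. The additional task here is to control polynomials of all degrees. To compare two long lists we will look at one random position of their codewords, an idea from identification codes \cite{AD}.

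We begin with the probability space. For $n\ge1$ put
$$\eps_n=8^{-n},\quad L_n=\eps_n^{-5},\quad N_n=L_n^6,\quad I_n=\Bigl\{\frac{2k-1}{2L_n}:1\le k\le L_n\Bigr\}.$$
The sets $I_n\subset(0,1)$ are pairwise disjoint. Let $I$ be their union and let $\Omega=(\T^3)^I$ with the Haar probability, where $\T$ is the unit circle. Its points are written $\omega=(\eta_t,\theta_t,\lambda_t)_{t\in I}$. A prime on a function on $\Omega$ means that it is evaluated at a second point $\omega'$.

Let $t\in I_n$. Divide $\T$ into $N_n$ equal half-open arcs and let $i_t\in\{1,\dots,N_n\}$ be the number of the arc containing $\eta_t$. Divide $\T$ also into $L_n$ equal half-open arcs. The \emph{label} at $t$ consists of $i_t$ and the two arcs of the second partition which contain $\theta_t$ and $\lambda_t$ respectively. Let
\begin{itemize}
\item $\beta_t$ be the list of the labels at all $s<t$ with $s\in I_1\cup\dots\cup I_n$;
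\item $\gamma_t$ be the list of the labels at all $s<t$ with $s\in I_1\cup\dots\cup I_{n+1}$.
\end{itemize}
Thus $\beta_t$ is a function of $\gamma_t$. Each of them takes at most
$$M_n=\prod_{m\le n+1}(N_mL_m^2)^{L_m}$$
values. Let $J_n(\omega,\omega')$ be the least $s\in I_1\cup\dots\cup I_n$ at which the labels of $\omega$ and $\omega'$ differ, or $1$ if there is none. Then $J_{n+1}\le J_n$ and, for $t\in I_n$,
\begin{equation}\label{times}
\beta_t=\beta_t'\iff t\le J_n,\qquad\gamma_t=\gamma_t'\iff t\le J_{n+1}.
\end{equation}

\begin{lemma}\label{signs}
There are $M_n$ vectors in $\{-1,1\}^{N_n}$ such that any two different ones $c,c'$ satisfy
$$\Bigl|\frac1{N_n}\sum_{y=1}^{N_n}c(y)c'(y)\tau^y\Bigr|\le\frac1{L_n}\qquad\text{whenever }\tau^{N_n}=1.$$
\end{lemma}

\begin{proof}
Choose all the signs independently at random. By Hoeffding's inequality for the real and imaginary parts, a given pair and a given $\tau$ violate the estimate with probability at most $4\exp(-L_n^4/4)$. As $L_{n+1}\le L_n^2$, we have
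$$\log M_n\le16L_{n+1}\log L_{n+1}\le32L_n^2\log L_n.$$
Since $L_n\ge2^{15}$, it follows that $4M_n^2N_n\exp(-L_n^4/4)<1$.
\end{proof}

For each $t\in I_n$ assign distinct vectors $c_\beta$ of this family to the values $\beta$ of $\beta_t$. Separately, assign distinct vectors $c_\gamma$ to the values $\gamma$ of $\gamma_t$. Fix a primitive $N_n$-th root of unity $\tau_n$ and define
$$e_t=N_n^{-1/2}\bigl(c_{\beta_t}(y)\tau_n^{yi_t}\bigr)_{y=1}^{N_n},\qquad\zeta_t=\lambda_t^{\,c_{\gamma_t}(i_t)},\qquad v_n=L_n^{-1/2}(\theta_te_t)_{t\in I_n}.$$
If $\beta_t$ is fixed and $i_t$ varies, $e_t$ runs through an orthonormal basis of $\C^{N_n}$. The function $v_n$ takes values in the unit sphere of the Euclidean space $\mathcal H_n=(\C^{N_n})^{I_n}$. We write $a\cdot b$ for the standard bilinear form on $\mathcal H_n$.

\begin{lemma}\label{kernelK}
The kernel $K_n(\omega,\omega')=v_n\cdot\overline{v_n'}$ satisfies $|K_n-J_n|\le\eps_n$ everywhere on $\Omega\times\Omega$.
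\end{lemma}

\begin{proof}
$K_n$ is the mean of the numbers $\theta_t\overline{\theta_t'}\;e_t\cdot\overline{e_t'}$ over $t\in I_n$. If $t<J_n$, then $\beta_t=\beta_t'$ and the labels at $t$ agree, so this number is within $2\pi/L_n$ of $1$. If $t>J_n$, its modulus is at most $1/L_n$ by \eqref{times} and Lemma~\ref{signs}. If $t=J_n$, its modulus is at most $1$. The number of $t\in I_n$ with $t<J_n$ differs from $L_nJ_n$ by at most one. Hence $|K_n-J_n|\le(2\pi+2)/L_n\le\eps_n$.
\end{proof}

Let $H_0^\infty$ denote the boundary values of the bounded holomorphic functions on the disc which vanish at $0$. We say that a function on $\Omega$ is \emph{analytic at $t$} if it has the form
$$a_0(\gamma_t,\eta_t)+a_1(\gamma_t,\eta_t)\zeta_t+a_2(\gamma_t,\eta_t)\theta_t,$$
where $a_0,a_1,a_2$ are bounded Borel functions and $a_0(\gamma,\cdot)\in H_0^\infty$ for each $\gamma$. Every coordinate of $v_n$ is analytic at a point of $I_n$. The next lemma is the main step.

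\begin{lemma}\label{kernelF}
There is a symmetric kernel $F_n$ on $\Omega\times\Omega$ which vanishes on the diagonal, satisfies
$$|F_n-(J_n-J_{n+1})|\le26\eps_n$$
everywhere, and is a finite sum of products $f(\omega)g(\omega')$ of functions analytic at points of $I_n$.
\end{lemma}

\begin{proof}
Write $\eps=\eps_n$. Fix $t\in I_n$ and two different values $\gamma,\gamma'$ of $\gamma_t$. Let $A\subset\T$ be the union of those of the $N_n$ arcs whose number $i$ satisfies $c_\gamma(i)=c_{\gamma'}(i)$. By Lemma~\ref{signs} with $\tau=1$, its normalized measure $m$ is at most $2/3$. Let $o$ be the outer function with $o(0)=1$ and
$$|o|=\eps\ \text{ on }A,\qquad|o|=\eps^{-m/(1-m)}\le\eps^{-2}\ \text{ on }\T\setminus A.$$
It exists because the logarithm of the prescribed modulus has mean zero. We use a Borel representative which has this modulus everywhere and depends only on $t$ and the set $\{\gamma,\gamma'\}$. Put $g=1-o\in H_0^\infty$ and
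$$G=G_{t,\gamma,\gamma'}(\omega,\omega')=1-\bigl(1-g(\eta_t)g(\eta_t')\bigr)(1-\zeta_t\zeta_t').$$
The factor $1-g(\eta_t)g(\eta_t')=o(\eta_t)+o(\eta_t')-o(\eta_t)o(\eta_t')$ has modulus at most $3\eps^{-4}$. So $|1-G|\le6\eps^{-4}$ everywhere.

Suppose that $\gamma_t=\gamma$, $\gamma_t'=\gamma'$ and the labels at $t$ agree. There are two cases. If $\eta_t\in A$, then also $\eta_t'\in A$, and $|1-G|\le6\eps$. Otherwise the exponents in $\zeta_t$ and $\zeta_t'$ are opposite, so $\zeta_t\zeta_t'=(\lambda_t/\lambda_t')^{\pm1}$ and
$$|1-G|\le3\eps^{-4}\cdot2\pi/L_n\le19\eps.$$

Now define
$$F_n(\omega,\omega')=\frac1{L_n}\sum_{t\in I_n,\ J_{n+1}<t\le J_n}G_{t,\gamma_t,\gamma_t'}(\omega,\omega').$$
This kernel is symmetric, and on the diagonal the sum is empty. The number of summands differs from $L_n(J_n-J_{n+1})$ by at most one. Each summand with $t\ne J_n$ is within $19\eps$ of $1$. Therefore
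$$|F_n-(J_n-J_{n+1})|\le19\eps+(6\eps^{-4}+1)/L_n\le26\eps.$$

By \eqref{times}, the condition $J_{n+1}<t\le J_n$ depends only on the pair $(\gamma_t,\gamma_t')$. So $L_nF_n$ is a finite sum of kernels
$$1_{\{\gamma_t=\gamma\}}1_{\{\gamma_t'=\gamma'\}}\bigl(g(\eta_t)g(\eta_t')+\zeta_t\zeta_t'-g(\eta_t)\zeta_t\,g(\eta_t')\zeta_t'\bigr),$$
and these have the required form.
\end{proof}

Next we realize these kernels by a single bilinear form. Choose finitely many linearly independent functions, each analytic at a point of $I_n$, whose span contains the coordinates of $v_n$ and all factors occurring in $F_n$. They are the coordinates of a bounded map $w_n$ of $\Omega$ into a finite-dimensional space $W_n$. The range of $w_n$ spans $W_n$, and $v_n=\pi_nw_n$ for a linear map $\pi_n$. Let
$$Y_n=\mathcal H_n\oplus_\infty\mathcal H_n,\qquad u_n=(v_n,\overline{v_n}).$$
Let $\mathcal V$ be the algebraic direct sum of the spaces $W_n\oplus Y_n$. Define a symmetric bilinear form $B$ on $\mathcal V$, for which these spaces are mutually orthogonal, as follows. On $W_n$ take the form with $B(w_n,w_n')=F_n$. For $w\in W_n$ and $(a,b),(a',b')\in Y_n$ set
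$$B\bigl(w,(a,b)\bigr)=\pi_nw\cdot b,\qquad B\bigl((a,b),(a',b')\bigr)=\tfrac12(a\cdot b'+b\cdot a').$$
Then $B(w_n,u_n')=K_n$ and $B(u_n,u_n')=\re K_n$. Put
$$x_n=w_1+\dots+w_{n-1}+u_n.$$
On the diagonal we have $F_m=0$ and $K_n=1$, so $B(x_n,x_n)=1$ on $\Omega$.

\begin{lemma}\label{space}
There are a quotient $E$ of an $\ell_p$-sum of finite-dimensional spaces, a form $q\in\Pol(^2E)$ and a linear map $j:\mathcal V\to E$ with dense range such that:
\begin{itemize}
\item[(a)] $q$ is weakly continuous on bounded sets, $\check q$ is nondegenerate, and $\check q(ja,jb)=B(a,b)$ for $a,b\in\mathcal V$;
\item[(b)] $\|j(x_{n+1}-x_n)\|\le2^{-n}$ on $\Omega$, and $\|jy\|\le4^n\|y\|$ for $y\in Y_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_n=x_{n+1}-x_n=w_n-u_n+u_{n+1}$. By Lemmas~\ref{kernelK} and~\ref{kernelF},
\begin{align*}
|B(d_n,d_n')|&=|F_n-\re K_n+\re K_{n+1}|\le28\eps_n,\\
|B(d_{n+1},d_n')|&=|K_{n+1}-\re K_{n+1}|\le\eps_{n+1}.
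\end{align*}
For $y,y'\in D_{Y_n}$ we also have $|B(y,y')|\le1$ and $|B(y,d_m)|\le2$ for all $m$. Let $C_n$ be the closed absolutely convex hull of the bounded finite-dimensional set
$$2^nd_n(\Omega)\cup4^{-n}D_{Y_n}.$$
The estimates show that $|B|\le28\cdot2^{-n}$ on $C_n\times C_n$ and on $C_n\times C_{n+1}$. By orthogonality, $B=0$ on $C_n\times C_m$ if $|n-m|\ge2$.

Let $E_n$ be the span of $C_n$, with unit ball $C_n$, and let $\hat E=(\sum E_n)_{\ell_p}$. Summation of coordinates defines a linear map $\sigma$ from the finitely supported elements of $\hat E$ onto $\mathcal V$. By the bounds above, $B(\sigma\,\cdot,\sigma\,\cdot)$ extends to a bounded symmetric form $\hat B$ on $\hat E$, which is the sum of a norm convergent series of forms of finite rank.

Let $E$ be the quotient of $\hat E$ by $\{a:\hat B(a,\cdot)=0\}$, and let $\check q$ be the induced nondegenerate form. The subspace factored out contains $\ker\sigma$, so the quotient map induces a linear map $j:\mathcal V\to E$ with dense range. It carries $B$ to $\check q$ and $C_n$ into $D_E$, which gives (b). Finally, $a\mapsto\hat B(a,a)$ is weakly continuous on the weakly compact ball $D_{\hat E}$. The quotient map sends this ball onto $D_E$, so $q$ is weakly continuous on $D_E$.
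\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-measure}]
Take $E$, $q$ and $j$ from Lemma~\ref{space}, so that (i) holds. The random vectors $\xi_n=jx_n$ have finite-dimensional ranges, satisfy $\|\xi_n\|\le5$ and converge uniformly. Their limit $\xi$ therefore has relatively compact range. Let $\mu$ be its distribution. Since $q(\xi)=1$, we have $\psi(q)=1$. Note that the functionals $\psi^n(Q)=\Ex Q(\xi_n)$ converge to $\psi$ in norm.

Fix $n$ and list $I_1\cup\dots\cup I_n$ as $t_1<\dots<t_\nu$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by the coordinates of $\omega$ at $t_1,\dots,t_k$. Every coordinate of $x_n$ is attached to one of these times. Grouping the coordinates accordingly, we write $\xi_n=y_1+\dots+y_\nu$. Put $s_k=y_1+\dots+y_k$. The vector $y_k$ is $\mathcal F_k$-measurable, and it is of one of two kinds.

\begin{itemize}
\item[(A)] Let $t=t_k\in I_m$ with $m<n$. Then $\gamma_t$ is $\mathcal F_{k-1}$-measurable, because $m+1\le n$, and the coordinates of $y_k$ are analytic at $t$. Integrate over $\theta_t$, then $\lambda_t$, then $\eta_t$. The mean value property gives
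$$\Ex[f(s_k)\mid\mathcal F_{k-1}]=f(s_{k-1})\quad\text{and}\quad\Ex f(y_k)=f(0)$$
for each polynomial $f$.

\item[(B)] Let $t=t_k\in I_n$. Then $\beta_t$ is $\mathcal F_{k-1}$-measurable and
$$y_k=L_n^{-1/2}j\bigl(\theta_te_t,\overline{\theta_te_t}\bigr),$$
both entries being placed in the block $t$ of $\mathcal H_n$. Hence $\Ex[y_k\mid\mathcal F_{k-1}]=0$ and $\|y_k\|\le\rho_n:=4^nL_n^{-1/2}$. Moreover, for a quadratic form $Q$ the number $\Ex[Q(y_k)\mid\mathcal F_{k-1}]$ does not depend on the past. Indeed, integration over $\theta_t$ leaves a fixed sesquilinear form evaluated at $(e_t,e_t)$, and its mean over an orthonormal basis is the same for all such bases.
\end{itemize}

Thus $(s_k)$ is a martingale, and $\|s_k\|\le5$ almost surely. Put $\psi_k(Q)=\Ex Q(y_k)$. This functional is zero in case (A) and has norm at most $\rho_n^2$ in case (B). By the orthogonality of martingale differences,
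\begin{equation}\label{tails}
\sum_{l>k}\psi_l(Q)=\Ex Q(\xi_n-s_k),\qquad0\le k\le\nu.
\end{equation}
In particular $\psi^n=\sum_l\psi_l$, so $\psi^n$ annihilates every form which vanishes on $jY_n$.

If $a\in\mathcal V$, the functional $\ell=\check q(ja,\cdot)$ vanishes on $jY_n$ for all large $n$. Hence $\psi(\ell^2)=0$. These functionals form a subspace of $E^*$ which separates points, and so it is norm dense by reflexivity. This completes the proof of (ii).

For (iii) we use Lindeberg's replacement argument. Fix $f\in\Pol(E)$ and put
$$f_k=\exp\Bigl(\sum_{l>k}\Delta_{\psi_l}\Bigr)f.$$
The functionals in \eqref{tails} have norm at most $100$. So the $f_k$ lie in a bounded subset, independent of $k$ and $n$, of the Banach space of polynomials of degree at most $\deg f$. The operators $\Delta_{\psi_l}=\frac12\Ex\,\partial_{y_l}^2$ commute by Fubini's theorem, so $f_{k-1}=e^{\Delta_{\psi_k}}f_k$.

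In case (A) we have $f_{k-1}=f_k$ and $\Ex f_k(s_k)=\Ex f_{k-1}(s_{k-1})$. In case (B), Taylor's formula gives
\begin{align*}
\Ex[f_k(s_k)\mid\mathcal F_{k-1}]&=(f_k+\Delta_{\psi_k}f_k)(s_{k-1})+O(\rho_n^3)\\
&=f_{k-1}(s_{k-1})+O(\rho_n^3),
\end{align*}
with constants depending only on $f$. Case (B) occurs $L_n$ times. Summing over $k$, we get
$$|\Ex f(\xi_n)-e^{\Delta_{\psi^n}}f(0)|=O(L_n\rho_n^3)=O(2^{-3n/2}).$$
Letting $n\to\infty$ yields (iii).
\end{proof}

\section{Reflexive spaces with isomorphic algebras of entire functions}\label{s-entire}

We can now answer the third question. Below, $\ell_1$ is regarded as the dual of $c_0$.

\begin{thm}\label{t-entire}
Let $1\le r<\infty$. There is a separable reflexive space $X$ such that, for $Y=X\oplus\ell_r$:
\begin{itemize}
\item[(i)] $X$ is not isomorphic to $Y$, and $X^*$ is not isomorphic to $Y^*$;
\item[(ii)] there is an isomorphism of $H(X)$ onto $H(Y)$ which restricts to isomorphisms of $H_b(X)$ onto $H_b(Y)$ and of $H_{w^*u}(X)$ onto $H_{w^*u}(Y)$.
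\end{itemize}
\end{thm}

For $r>1$ both spaces are reflexive, so $H_{w^*u}$ may be replaced by $H_{wu}$. The case $r=1$ shows that even the algebra of all entire functions does not detect reflexivity.

\begin{proof}
Let $p=2r$, take $E,q,\mu,\psi$ from Theorem~\ref{t-measure} and set $X=\ell_p(E)$.

(i) This is clear for $r=1$. For $r>1$ the two assertions are equivalent by reflexivity. The space $X$ is a quotient of an $\ell_p$-sum of finite-dimensional spaces, so $X^*$ is a subspace of an $\ell_{p'}$-sum of such spaces, where $p'$ is the conjugate exponent. By the gliding hump argument, every infinite-dimensional closed subspace of $X^*$ contains a copy of $\ell_{p'}$. The subspace $\ell_{r'}$ of $Y^*$ contains none.

(ii) Let $Z=\ell_r$ and $Px=(q(x_i))_i$. Denote by $\iota_i:E\to X$ the coordinate embeddings and by $e_i$ the unit vectors of $Z$. Let $C=\operatorname{supp}\mu$ and $\kappa=\max_{y\in C}\|y\|$. Take independent $C$-valued random vectors $y_i$ with distribution $\mu$. For $z\in Z$, with any choice of square roots, put
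$$h_z=(\sqrt{z_i}\,y_i)_i\in X,\qquad\text{so that}\quad\|h_z\|^2\le\kappa^2\|z\|.$$
The measure $\mu$ has mean zero by Theorem~\ref{t-measure}(iii). So for finitely supported $z$ we have
$$\psi_z(Q):=\sum_iz_i\psi(Q\circ\iota_i)=\Ex Q(h_z),\qquad Q\in\Pol(^2X).$$
Hence $z\mapsto\psi_z$ extends to a bounded linear map on $Z$.

This map and $P$ form an admissible pair. It is enough to check this for $z=e_i$. Conditions (a) and (b) follow from Theorem~\ref{t-measure}(ii). Since $\check P(x,\iota_ih)=\check q(x_i,h)e_i$, the form in (c) restricts on $\iota_iE$ to a product of two functionals. So (c) holds as well.

Theorem~\ref{t-measure}(iii), applied to $y\mapsto f(x+\sqrt{z_i}\,\iota_iy)$, gives
$$T_{z_ie_i}f(x)=\Ex f(x+\sqrt{z_i}\,\iota_iy_i),\qquad f\in\Pol(X).$$
The operators $\Delta_{e_i}$ commute by Fubini's theorem. Thus $T_zf(x)=\Ex f(x+h_z)$ for finitely supported $z$, and by truncation for all $z\in Z$.

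Let $S$ be either the isomorphism $\ell_r\oplus\ell_r\to\ell_r\oplus\{0\}$ which interlaces two sequences, or its inverse. In both cases \eqref{Phi} becomes
\begin{equation}\label{integral}
\Phi_Sf(x,w)=\Ex f\bigl(x+h_z,S_2(Px,w)\bigr),\qquad z=S_1(Px,w)-Px.
\end{equation}

Suppose that $(x,w)$ runs through a compact set. Then so does $z$. The possible values of $h_z$ have uniformly small tails, and each of their coordinates stays in a compact subset of $E$. So the arguments of $f$ in \eqref{integral} stay in a compact set. It follows that $\Phi_S$ is continuous for the compact-open topologies. The algebras $H(X)$ and $H(Y)$ are complete and polynomials are dense in them. By Proposition~\ref{method} we obtain mutually inverse isomorphisms between them, still given by \eqref{integral}.

If $(x,w)$ runs through a bounded set, the arguments of $f$ stay in a bounded set. So both maps act continuously between the algebras $H_b$.

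The balls of $X$ and $Y$ are weak* compact and metrizable. Hence an entire function belongs to $H_{w^*u}$ exactly when it is weak* sequentially continuous. Let $f$ be such a function and let $(x^k,w^k)\to(x,w)$ weak*. By Theorem~\ref{t-measure}(i), $Px^k\to Px$ boundedly and coordinatewise. So the corresponding vectors $z^k$ and $S_2(Px^k,w^k)$ converge in the same sense. Choose the square roots so that $\sqrt{z_i^k}\to\sqrt{z_i}$ for each $i$. Then $h_{z^k}\to h_z$ weakly at every point of the probability space. As $f$ is bounded on bounded sets, dominated convergence in \eqref{integral} gives $\Phi_Sf(x^k,w^k)\to\Phi_Sf(x,w)$. Thus both maps preserve $H_{w^*u}$, whose topology is inherited from $H_b$.
\end{proof}

\section{Banach--Stone theorems for bounded sets}\label{s-bounded}

By Corollary~\ref{c-spectrum}, the spectrum may be larger than $\tilde U$ even when $U$ is a ball. Nevertheless, in the following two situations an isomorphism has to respect the evaluations.

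\begin{thm}\label{t-bounded}
Let $X,Y$ be Banach spaces and let $U,V$ be nonempty absolutely convex open sets, with $U$ bounded.
\begin{itemize}
\item[(1)] Let $U\subset X^*$, $V\subset Y^*$ and let $\Phi:H_{w^*u}(U)\to H_{w^*u}(V)$ be an isomorphism. Then there is a biholomorphic map $g:\tilde V\to\tilde U$ with $\Phi f=\tilde f\circ g|_V$ for all $f$.
\item[(2)] Let $U\subset X$, $V\subset Y$, let $X$ be reflexive and let $\Phi:H_b(U)\to H_b(V)$ be an isomorphism. Then there is a biholomorphic map $g:V\to U$ with $\Phi f=f\circ g$ for all $f$.
\end{itemize}
In both cases $X$ and $Y$ are isomorphic.
\end{thm}

For (2) we use the following case of Stegall's variational principle \cite{St}. Let $\varphi$ be a bounded upper semicontinuous real function on a nonempty closed bounded convex subset of a reflexive space. Then there are functionals $\ell$ of arbitrarily small norm such that all maximizing sequences of $\varphi+\re\ell$ converge in norm to one point.

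\begin{proof}
By \cite[Lemma 3.2]{GKM}, the sets $\{u\in(1-\frac1n)U:\|u\|<n\}$ are $U$-bounded, and each $U$-bounded set lies in one of them. Let $A_n$ be their weak* closures in case (1) and their norm closures in case (2). Define $A_n'$ in the same way for $V$. In case (1) we identify $f$ with $\tilde f$. For every $n$ there is $m$ such that
\begin{equation}\label{norms}
\|\Phi f\|_{A_n'}\le\|f\|_{A_m}\qquad\text{for all }f.
\end{equation}
Indeed, continuity gives this up to a constant, which is removed by taking powers of $f$. The same holds for $\Phi^{-1}$. In particular, $\Phi$ and $\Phi^{-1}$ preserve boundedness and the supremum norm.

\smallskip
(1) Define $g:\tilde V\to X^*$ by $g(v)(x)=(\Phi x)(v)$ for $x\in X$. By \eqref{norms} and the bipolar theorem, $g(A_n')\subset A_m$. The map $g$ is weak*-to-weak* continuous on each $A_n'$. It is locally bounded and weak* holomorphic, hence holomorphic. So $f\mapsto f\circ g$ maps $H_{w^*u}(U)$ continuously into $H_{w^*u}(V)$. In the same way $\Phi^{-1}$ yields a map $k:\tilde U\to\tilde V$ with the analogous properties.

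We claim that $\Phi f=f\circ g$. By Taylor expansion we may assume that $f$ is a polynomial which is weak* continuous on bounded sets. Let $\mathcal A$ be the uniform algebra of all bounded elements of $H_{w^*u}(U)$. As $U$ is bounded, $\mathcal A$ contains $X$, $f$ and
\begin{equation}\label{defect}
h=f-\Phi^{-1}(f\circ g).
\end{equation}
Write $\delta_u$ for the evaluation at $u$. Each of the sets $\{\delta_u:u\in U\}$ and $\{\delta_v\circ\Phi:v\in V\}$ determines the norm of $\mathcal A$. Hence every point $\chi$ of the Shilov boundary is the limit of a net $(\delta_{u_\alpha})$ and also of a net $(\delta_{v_\beta}\circ\Phi)$. The bounded nets $(u_\alpha)$ and $(g(v_\beta))$ both converge weak* to $x^*=\chi|_X$. Thus $\chi(f)=f(x^*)$ and
$$\chi(h)=f(x^*)-\lim_\beta f(g(v_\beta))=0.$$
So $h=0$, as claimed.

For $y\in Y$ we now have $y=\Phi(y\circ k)=y\circ k\circ g$, so $k\circ g$ is the identity. For $x\in X$ it follows that $\Phi(x\circ g\circ k)=x\circ g=\Phi x$, so $g\circ k$ is the identity too. Hence $dg(0)$ is an isomorphism of $Y^*$ onto $X^*$. For $x\in X$, the functional $x\circ dg(0)$ is the linear Taylor term of $\Phi x$. It is weak* continuous on bounded sets and therefore belongs to $Y$. Thus $dg(0)$ is the adjoint of an isomorphism of $X$ onto $Y$.

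\smallskip
(2) Define $g:V\to X^{**}=X$ by $\ell(g(v))=(\Phi\ell)(v)$ for $\ell\in X^*$. As before, $g$ is holomorphic and $g(A_n')\subset A_m$. To prove that $\Phi f=f\circ g$ we may again assume that $f$ is a polynomial. The function $h$ in \eqref{defect} is then bounded. Suppose that it is nonzero, and scale $f$ so that $\|h\|_U=1$.

Apply Stegall's principle to
$$\varphi(x)=\limsup_{U\ni u\to x}\max\{\log|h(u)|,-1\},\qquad x\in\overline U.$$
We get $\ell\in X^*$ with $\|\ell\|_U\le\frac14$ and a point $x_0$ to which all maximizing sequences converge. Since $\|\ell\|_U\le\frac14$, the supremum of $\varphi+\re\ell$ equals $\log\|he^\ell\|_U$. So $F=he^\ell/\|he^\ell\|_U$ has the property that $|F(u_n)|\to1$ implies $u_n\to x_0$. Consequently, for each $\eps>0$ there is $N$ such that
$$\|u-x_0\|\,|F(u)|^N\le\eps,\qquad u\in U.$$
Choose $v_n\in V$ such that $\chi_n=\delta_{v_n}\circ\Phi$ satisfies $|\chi_n(F)|\to1$. If a polynomial $a$ is $1$-Lipschitz on $\overline U$, then
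$$|\chi_n(a)-a(x_0)|\,|\chi_n(F)|^N\le\|(a-a(x_0))F^N\|_U\le\eps.$$
Hence $\chi_n(a)\to a(x_0)$ uniformly over all such $a$. Taking $a\in D_{X^*}$ we see that $g(v_n)\to x_0$ in norm. Taking a multiple of $f$ we see that $\chi_n(f)\to f(x_0)$. Therefore $\chi_n(h)=\chi_n(f)-f(g(v_n))\to0$. This gives $\chi_n(F)\to0$, a contradiction.

Finally, $\Phi^{-1}$ yields a holomorphic map $k:U\to Y^{**}$, and $k\circ g$ is the inclusion of $V$ into $Y^{**}$. By the chain rule $dg(0)$ embeds $Y$ isomorphically into $X$, so $Y$ is reflexive. Then $k$ maps $U$-bounded sets to $V$-bounded sets, and as in (1) we find that $g\circ k$ is the identity. Hence $g$ is biholomorphic and $dg(0)$ is onto.
\end{proof}

\section{Final remarks and open problems}

Banach spaces with biholomorphically equivalent unit balls are isometric \cite{KU}. So, by Theorem~\ref{t-bounded}(2), the algebra $H_b(B_X)$ determines a reflexive space $X$ up to isometry among all Banach spaces. For $X=\ell_2$ this contrasts with Theorem~\ref{t-hilbert}. Our results leave the following case undecided.

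\begin{ques}
Let $X$ and $Y$ be non-reflexive and let $H_b(B_X)$ be isomorphic to $H_b(B_Y)$. Must $X^*$ and $Y^*$ be isomorphic?
\end{ques}

Theorem~\ref{t-hilbert} gives several spaces which share their algebra with $\ell_2$, but it does not describe all of them.

\begin{ques}
For which $Y$ is $H_b(Y)$ isomorphic to $H_b(\ell_2)$? Can such a space be reflexive without being isomorphic to $\ell_2$?
\end{ques}

If $p>2$, every quadratic form on $\ell_p$ is a norm limit of forms of finite type. There is then no nonzero singular functional, and the method of Section~\ref{s-method} gives nothing.

\begin{ques}
For which $p\in(1,\infty)$ does $H_b(\ell_p)$ determine $\ell_p$ up to isomorphism? Does it do so whenever $p$ is not an integer?
\end{ques}

\end{document}
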